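\documentclass[leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\a{\alpha}
\def\s{\sharp}
\def\bs{\backslash}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}\Large\textbf{A short proof that the union of two almost orthogonal planes in $\R^4$ is Almgren-minimal}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\large\textbf{Abstract.}}

\bigskip

We give an elementary proof of X.~Liang's theorem on the Almgren-minimality of unions of two almost orthogonal planes in $\R^4$. It uses only the area formula, winding numbers and an inequality between quadratic forms. It also gives an explicit angle: the union is minimal as soon as both characteristic angles are at least $\arccos\frac13\approx 70.53^\circ$.

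\bigskip

\section{Introduction and preliminaries}

\subsection{Introduction}

Almgren's minimal sets \cite{Al76} are a model for soap films in Plateau's problem. They are the closed sets whose Hausdorff measure no compactly supported Lipschitz deformation can lower. A deformation may press several sheets together, and their common image is then counted only once. This is what makes minimality hard to prove.

By the theorems of J.~Taylor \cite{Ta} in $\R^3$ and G.~David \cite{DJT} in $\R^n$, a 2-dimensional minimal set is locally modelled on a minimal cone, so one would like to know which cones are minimal. In $\R^3$ there are only three of them up to isometry. X.~Liang \cite{Li13} discovered that in $\R^4$ they come in continuous families: there is a $\theta<\frac\pi2$ such that any union of two planes with characteristic angles at least $\theta$ is minimal. The purpose of this article is to give a short proof of her theorem, in the following explicit form.

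\begin{thm}[Liang's theorem, with an explicit angle]\label{main}
Set $\theta=\arccos\frac13$. Let $P^1,P^2$ be 2-dimensional subspaces of $\R^4$ with characteristic angles $\a_2\ge\a_1\ge\theta$. Then $P^1\cup P^2$ is a minimal cone in $\R^4$, and also in every $\R^n\supset\R^4$.
\end{thm}

The first characteristic angle $\a_1$ is the smallest angle between a unit vector of $P^1$ and a unit vector of $P^2$. The second one is always at least $\a_1$, and will play no role. So the hypothesis says exactly that
\be\label{angle} |\langle v_1,v_2\rangle|\le\tfrac13|v_1||v_2|\quad\mbox{for all }v_1\in P^1,\ v_2\in P^2.\ee
By letting $\a_1=\a_2$ run over $[\theta,\frac\pi2]$ we recover a continuous one-parameter family of non-isometric minimal cones in $\R^n$, $n\ge4$.

The proof in \cite{Li13} goes by contradiction and compactness, and yields no value of $\theta$. It combines a uniqueness theorem for the orthogonal union, a partial existence theorem for minimal sets, the regularity theorems of Allard and David, a stopping time argument and estimates for harmonic functions. The generalization in \cite{Li15} follows the same plan. None of these tools appears here: we estimate the measure of an arbitrary competitor directly.

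\begin{rem}

1) Several ingredients of our proof come from earlier work. Bounding the measure of a set by the measures of its projections is the usual way to treat orthogonal planes; see Morgan \cite{Mo84} for chains modulo 2, and \cite[Section 2]{Li13}. Proposition \ref{proj} below is a weighted variant of that argument. The idea of decomposing a competitor modulo 2 to control overlaps, and of treating the pieces in the spirit of paired calibrations \cite{LM94}, comes from Liang's work on $Y\times Y$ \cite{Li14}. Huang, Liang and Zhang \cite{HLZ} use all the nonzero sums modulo 2 of such pieces to treat products of simplex-skeleton cones, and our three sets $S^1,S^2,S^1\triangle S^2$ form a family of this type. What we add is the splitting of the Euclidean norm in Lemma \ref{split}, which makes these ideas give the exact bound for planes that are not orthogonal.

2) Morgan \cite{Mo93} conjectured that $P^1\cup P^2$ is minimal exactly when $\a_1+\a_2\ge\frac{2\pi}3$, and Lawlor \cite{La94} proved that this condition is necessary. So the best possible $\theta$ lies between $60^\circ$ and $\arccos\frac13$. We do not settle the conjecture.
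\end{rem}

Here is the idea of the proof. Let $\varphi$ be a deformation in the unit ball, and let $S^i$ be the set of points that are covered an odd number of times by the unit disc of $P^i$. We want to show that $H^2(S^1\cup S^2)\ge 2\pi$. Let $q^i$ be the \emph{oblique} projection onto $P^i$ along the other plane. We write
$$|v|^2=\tfrac23\left(|q^1v|^2+|q^2v|^2\right)+|Lv|^2$$
for some linear map $L$, and the measure of a set splits accordingly, up to an inequality in the good direction. For parity reasons, each $q^i$ sends the symmetric difference $S^1\triangle S^2$ onto almost all of a unit disc. So the first term contributes $\frac23\cdot2\pi$, without using the overlap $S^1\cap S^2$ at all. The second term contributes $\frac\pi3$ for $S^1$ and $\frac\pi3$ for $S^2$. Here the overlap is counted twice, but this is allowed, because $L$ divides areas by at least 2 and the first term did not use the overlap. The total is $\frac{4\pi}3+\frac\pi3+\frac\pi3=2\pi$.

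\medskip

The article is organized as follows. Subsection 1.2 contains the definitions and the two standard forms of the area formula that we use. In Section 2 we construct $L$, and compare the measure of a set with the measures of its images under $q^1,q^2$ and $L$. Section 3 contains the parity argument. The two are put together in Section 4.

\subsection{Preliminaries}

\noindent$\bullet$ $B$ is the open unit ball centered at the origin, and $\overline B$ is its closure;

\noindent$\bullet$ $H^2$ is the 2-dimensional Hausdorff measure, and ``almost every'', ``null'' and ``measurable'' refer to it;

\noindent$\bullet$ $\s A$ is the number of points of $A$, and $A\triangle A'=(A\bs A')\cup(A'\bs A)$;

\noindent$\bullet$ $|u\wedge v|$ is the area of the parallelogram spanned by $u$ and $v$;

\noindent$\bullet$ $P^1,P^2\subset\R^4$ are two fixed planes through the origin that satisfy (\ref{angle});

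\noindent$\bullet$ $D^i=P^i\cap\overline B$ is the closed unit disc of $P^i$, and $\partial D^i$ is its boundary circle.

\begin{defn}[deformation]\label{def}
A deformation in $\R^n$ is a Lipschitz map $\varphi=\varphi_1:\R^n\to\R^n$ which is joined to $\varphi_0=id$ by a continuous homotopy $(\varphi_t)_{0\le t\le1}$ such that $\widehat W=\bigcup_t[W_t\cup\varphi_t(W_t)]$ is bounded, where $W_t=\{x:\varphi_t(x)\ne x\}$.
\end{defn}

\begin{defn}[Almgren minimal set]
A closed set $E\subset\R^n$ of locally finite $H^2$ measure is minimal if
\be\label{min} H^2(E\bs F)\le H^2(F\bs E)\ee
whenever $F=\varphi(E)$ for a deformation $\varphi$. A minimal cone is a minimal set that is invariant under dilations.
\end{defn}

\begin{thm}[area formula]\label{area}\

(1) (\cite{EG}, Sections 3.1 and 3.3.) Let $D$ be a closed disc in a plane, and let $f:D\to\R^m$, $m\ge 2$, be Lipschitz. Then $f$ is differentiable almost everywhere, with a bounded Jacobian $Jf\ge 0$. For each measurable $A\subset D$, the function $y\mapsto\s(A\cap f^{-1}(y))$ is measurable, and
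$$\int_AJf\,dH^2=\int_{\R^m}\s(A\cap f^{-1}(y))\,dH^2(y).$$

(2) (\cite{Fe}, 3.2.19 and 3.2.20.) Let $S\subset\R^4$ be a measurable 2-rectifiable set of finite measure. Then $S$ has an approximate tangent plane at almost every $x\in S$. If $(u_x,v_x)$ is an orthonormal basis of this plane, then for every linear map $\ell:\R^4\to\R^4$,
$$H^2(\ell(S))\le\int_S|\ell u_x\wedge\ell v_x|\,dH^2(x).$$
\end{thm}

\section{Oblique projections on two almost orthogonal planes}

By (\ref{angle}) we have $P^1\cap P^2=\{0\}$, so each $v\in\R^4$ can be written in a unique way as
$$v=q^1v+q^2v,\quad\mbox{with }q^1v\in P^1,\ q^2v\in P^2.$$
The linear map $q^i$ is the identity on $P^i$ and vanishes on the other plane.

\begin{lem}\label{split}
There is a linear map $L:\R^4\to\R^4$ such that
\be\label{L1} |v|^2=\tfrac23|q^1v|^2+\tfrac23|q^2v|^2+|Lv|^2\quad\mbox{for }v\in\R^4,\ee
\be\label{L2} |Lv|^2\le\tfrac12|v|^2\quad\mbox{for }v\in\R^4,\ee
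\be\label{L3} |Lv|^2=\tfrac13|v|^2\quad\mbox{for }v\in P^1\cup P^2.\ee
\end{lem}

\nd Set $a(v)=|q^1v|^2+|q^2v|^2$. By (\ref{angle}),
$$\big||v|^2-a(v)\big|=2|\langle q^1v,q^2v\rangle|\le\tfrac23|q^1v||q^2v|\le\tfrac13a(v).$$
Thus $\frac23a(v)\le|v|^2\le\frac43a(v)$, and the quadratic form $Q(v)=|v|^2-\frac23a(v)$ satisfies $0\le Q(v)\le\frac12|v|^2$. Let $L$ be the nonnegative square root of the symmetric matrix of $Q$, so that $|Lv|^2=Q(v)$. Then (\ref{L1}) and (\ref{L2}) hold. So does (\ref{L3}), because $a(v)=|v|^2$ on $P^1\cup P^2$.\qed

\begin{pro}\label{proj}
For every measurable 2-rectifiable set $S\subset\R^4$ of finite measure,
\be\label{P1} H^2(S)\ge\tfrac23H^2(q^1(S))+\tfrac23H^2(q^2(S))+H^2(L(S)),\ee
\be\label{P2} H^2(S)\ge2H^2(L(S)).\ee
\end{pro}

\nd For any linear map $\ell$ we have $|\ell u\wedge\ell v|\le|\ell u||\ell v|\le\frac12(|\ell u|^2+|\ell v|^2)$. So if $u,v$ are orthonormal, (\ref{L1}) gives
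$$\tfrac23|q^1u\wedge q^1v|+\tfrac23|q^2u\wedge q^2v|+|Lu\wedge Lv|\le\tfrac12(|u|^2+|v|^2)=1.$$
We take $(u,v)=(u_x,v_x)$, integrate over $S$ and apply Theorem \ref{area}(2); this gives (\ref{P1}). The inequality (\ref{P2}) holds because $L$ is $\frac1{\sqrt2}$-Lipschitz, by (\ref{L2}).\qed

\section{Argument of parity}

In this section $\varphi:D^1\cup D^2\to\R^4$ is a Lipschitz map such that
\be\label{bord} \varphi(x)=x\quad\mbox{for }x\in\partial D^1\cup\partial D^2.\ee
For $i=1,2$, set
\be\label{odd} N^i(y)=\s(D^i\cap\varphi^{-1}(y)),\qquad S^i=\{y\in\R^4:N^i(y)\mbox{ is finite and odd}\}.\ee
The set $S^i$ is measurable by Theorem \ref{area}(1). It is contained in $\varphi(D^i)$, hence it is 2-rectifiable and has finite measure. The next lemma is the classical computation of a degree modulo 2.

\begin{lem}\label{parity}
Let $\ell$ be a linear map from $\R^4$ to a plane $\Pi$, and let $i\in\{1,2\}$. Then for almost every $z\in\Pi$ the set $S^i\cap\ell^{-1}(z)$ is finite, and
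$$\s(S^i\cap\ell^{-1}(z))\mbox{ is odd}\iff z\in\ell(D^i).$$
\end{lem}

\nd Consider the Lipschitz map $f=\ell\circ\varphi|_{D^i}:D^i\to\Pi$. Let $Z$ be the union of $\partial D^i$ and of the set of interior points where $Df$ does not exist or is not invertible. Theorem \ref{area}(1) with $A=Z$ shows that $f(Z)$ is null, and with $A=D^i$ it shows that $f^{-1}(z)$ is finite for almost every $z$. So it is enough to consider a point $z\notin f(Z)$ such that $f^{-1}(z)=\{x_1,\dots,x_m\}$ is finite, possibly empty. If $\ell|_{P^i}$ is not injective, then $\ell(D^i)$ is null, and in that case we also assume that $z\notin\ell(D^i)$.

By grouping the points $x_j$ according to their images under $\varphi$, we get $m=\sum_{y\in\ell^{-1}(z)}N^i(y)$. The odd terms of this sum correspond to the points of $S^i\cap\ell^{-1}(z)$. Hence this set is finite, and
$$\s(S^i\cap\ell^{-1}(z))\equiv m\pmod 2.$$

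Now orient $P^i$ and $\Pi$, and let $w$ be the winding number of $f|_{\partial D^i}$ around $z$. Since $Df(x_j)$ is invertible, on every small enough circle of $P^i$ centered at $x_j$ we have
$$|f(x)-z-Df(x_j)(x-x_j)|<|Df(x_j)(x-x_j)|.$$
So along this circle $f$ has the same winding number around $z$ as the affine map $x\mapsto z+Df(x_j)(x-x_j)$, that is, $\pm1$. Outside the $m$ disjoint discs bounded by such circles, $f$ does not take the value $z$. Therefore $w$ is a sum of $m$ terms $\pm1$, and $m\equiv w\pmod2$.

Finally, $f=\ell$ on $\partial D^i$ by (\ref{bord}). If $z\notin\ell(D^i)$, this gives $w=0$. If $z\in\ell(D^i)$, then $\ell|_{P^i}$ is injective and $z$ lies inside the ellipse $\ell(\partial D^i)$, so $w=\pm1$. The lemma follows.\qed

\begin{cor}\label{cover}
For $i=1,2$,
\be\label{C1} H^2(q^i(S^1\triangle S^2))\ge\pi,\ee
\be\label{C2} H^2(L(S^i))\ge\frac\pi3.\ee
\end{cor}

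\nd Apply Lemma \ref{parity} with $\ell=q^1$, for which $q^1(D^1)=D^1$ and $q^1(D^2)=\{0\}$. For almost every $z\in D^1$, the fiber $(q^1)^{-1}(z)$ contains an odd number of points of $S^1$ and an even number of points of $S^2$. So it contains a point of $S^1\triangle S^2$. This proves (\ref{C1}) for $i=1$, and the case $i=2$ is symmetric.

By (\ref{L3}), $\Pi=L(P^i)$ is a plane and $L(D^i)$ is a disc of area $\frac\pi3$ in it. Let $p$ be the orthogonal projection onto $\Pi$, and apply Lemma \ref{parity} with $\ell=p\circ L$. We find that $p(L(S^i))$ contains almost every point of $\ell(D^i)=L(D^i)$. Since $p$ is 1-Lipschitz, (\ref{C2}) follows.\qed

\section{Conclusion}

\begin{pro}\label{final}
If $\varphi:D^1\cup D^2\to\R^4$ is Lipschitz and satisfies (\ref{bord}), then $H^2(\varphi(D^1\cup D^2))\ge2\pi$.
\end{pro}

\nd Let $S^1,S^2$ be as in (\ref{odd}). The three sets
$$A^1=S^1\bs S^2,\qquad A^2=S^2\bs S^1,\qquad C=S^1\cap S^2$$
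are disjoint measurable subsets of $\varphi(D^1\cup D^2)$, with $A^1\cup A^2=S^1\triangle S^2$ and $A^i\cup C=S^i$. We apply (\ref{P1}) to $A^1$ and $A^2$, and (\ref{P2}) to $C$. Then we use the subadditivity of $H^2$ and Corollary \ref{cover}:
\be\begin{split}
H^2(\varphi(D^1\cup D^2))&\ge H^2(A^1)+H^2(A^2)+H^2(C)\\
&\ge\frac23\sum_{i=1}^2\big[H^2(q^i(A^1))+H^2(q^i(A^2))\big]\\
&\qquad+\sum_{i=1}^2\big[H^2(L(A^i))+H^2(L(C))\big]\\
&\ge\frac23\sum_{i=1}^2H^2(q^i(S^1\triangle S^2))+\sum_{i=1}^2H^2(L(S^i))\\
&\ge\frac23\cdot2\pi+2\cdot\frac\pi3=2\pi.
\end{split}\ee\qed

\noindent\textbf{Proof of Theorem \ref{main}.} Let $n\ge4$ and $E=P^1\cup P^2\subset\R^4\subset\R^n$. This is a closed cone of locally finite measure. Let $F=\varphi(E)$, where $\varphi$ is a deformation in $\R^n$. After a dilation we may assume that the set $\widehat W$ of Definition \ref{def} lies in $B$. Then $\varphi=id$ outside $B$ and $\varphi(B)\subset B$, so that
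$$F\bs\overline B=E\bs\overline B\quad\mbox{and}\quad F\cap\overline B=\varphi(D^1\cup D^2).$$
Let $p$ be the orthogonal projection from $\R^n$ onto $\R^4$ (the identity if $n=4$). The map $p\circ\varphi$ satisfies (\ref{bord}), so by Proposition \ref{final},
$$H^2(F\cap\overline B)\ge H^2(p\circ\varphi(D^1\cup D^2))\ge2\pi=H^2(E\cap\overline B).$$
Subtracting the finite number $H^2(E\cap F\cap\overline B)$ from both ends gives (\ref{min}).\qed

We end with a remark on the constant $\frac13$. For two transversal planes with $\cos\a_1=c$, the ratio $|v|^2/a(v)$ in the proof of Lemma \ref{split} ranges over $[1-c,1+c]$. The argument needs a weight $\lambda$ such that $\frac12|v|^2\le\lambda a(v)\le|v|^2$, that is, $\frac{1+c}2\le\lambda\le1-c$. Such a weight exists exactly when $c\le\frac13$. So changing the weight $\frac23$ cannot by itself bring $\theta$ closer to the value $\frac\pi3$ predicted by Morgan's conjecture.

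\end{document}
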